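\documentclass[oneside,english]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dtv}{d_{\rm TV}}

\begin{document}

\title[Sharp Poisson approximation for critical values]{Sharp Poisson approximation for the critical values of the pure $p$-spin spherical spin glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag and Zeitouni proved that the critical values of the spherical pure $p$-spin Hamiltonian near the ground state converge in distribution to a Poisson process. We show that Poisson statistics hold at every energy and in total variation, and we find the order of the error. For $p\ge3$, in any interval of negative energies containing $\lambda\ge1$ critical values on average, the distance to the Poisson process is $O(\lambda N^{-\kappa_p})$, where $\kappa_p=p/2-1$ for even $p$ and $\kappa_p=p-2$ for odd $p$. We prove a matching lower bound at the ground state and at all higher negative energy densities except the threshold. In particular, the $k$ lowest critical values are asymptotically Poisson in total variation if and only if $k=o(N^{\kappa_p})$.
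\end{abstract}

\maketitle

\section{Introduction}

Fix $p\ge3$. The spherical pure $p$-spin model is the random function
\[
H_N(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^NJ_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},\qquad \sigma\in\R^N,\ |\sigma|=\sqrt N,
\]
with independent standard normal coefficients. Auffinger, Ben Arous and \v Cern\'y \cite{ABC} proved that, for $E\le0$, the mean number of critical values below $NE$ is $e^{N\Theta_p(E)+o(N)}$, where
\begin{equation}\label{Theta}
\Theta_p(E)=\frac12+\frac12\log(p-1)-\frac{E^2}2+\int\log|x-\gamma_pE|\,d\mu^*(x).
\end{equation}
Here $\gamma_p=\sqrt{p/(p-1)}$ and $\mu^*$ is the semicircle law on $[-2,2]$. On $(-\infty,0)$ the function $\Theta_p$ has a positive derivative and a single zero $-E_0$, which lies below the threshold $-E_\infty=-2/\gamma_p$. Concentration of the number of critical values around its mean was proved by Subag \cite{S} for $-E_0<E<-E_\infty$, and by Subag and Zeitouni \cite{SZ2} for $E>-E_\infty$ when $p\ge32$.

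The individual critical values were studied in \cite{SZ}. The main theorem there says that, when centered at a sequence $m_N=-E_0N+O(\log N)$, they converge vaguely in distribution to a Poisson process of intensity $e^{c_px}dx$, with $c_p=\Theta_p'(-E_0)$. This concerns a bounded number of levels at the bottom of the landscape, and gives no rate. We ask at which energies, for how many levels, and how accurately the Poisson description is valid.

Critical points come in antipodal pairs $\{\pm\sigma\}$, which we call \emph{critical lines}. The \emph{value} of a line is $H_N(\sigma)$ for even $p$ and $-|H_N(\sigma)|$ for odd $p$. Let $\xi_N$ be the point process of these values, let $\nu_N=\E\xi_N$, and let $\Pi_N$ be a Poisson process of intensity $\nu_N$. Since $-H_N$ has the law of $H_N$, we consider only negative energies. Set
\[
\kappa_p=\begin{cases}p/2-1,&p\text{ even},\\ p-2,&p\text{ odd}.\end{cases}
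\]
We write $\dtv$ for the total variation distance between laws.

\begin{thm}\label{upper}
For every $p\ge3$ there is a constant $C$ such that, for all $N\ge2$ and all intervals $I\subset(-\infty,0]$,
\[
\dtv\big(\xi_N|_I,\Pi_N|_I\big)\le C\max\{1,\nu_N(I)\}\,N^{-\kappa_p}.
\]
\end{thm}

The dependence on both $N$ and $\nu_N(I)$ is optimal.

\begin{thm}\label{lower}
Let $p\ge3$ and $E\in[-E_0,0)\setminus\{-E_\infty\}$. Let $I_N$ be intervals with $\nu_N(I_N)\ge1$ whose right endpoints are $NE+o(N)$. There is $c>0$ such that, for large $N$,
\[
\dtv\big(\xi_N|_{I_N},\Pi_N|_{I_N}\big)\ge c\min\{1,\nu_N(I_N)N^{-\kappa_p}\}.
\]
\end{thm}

\begin{rem*}
The measure $\nu_N$ is explicit, see \eqref{rho}. Near $m_N$ its density converges to an exponential \cite[Proposition 3]{SZ}. Theorem \ref{upper} therefore contains the convergence theorem of \cite{SZ}, which we do not use. Theorem \ref{upper} also covers the energy densities $0$ and $-E_\infty$, but we do not claim that it is sharp at these two points.
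\end{rem*}

\begin{cor}\label{lowest}
Let $k_N\ge1$. The total variation distance between the $k_N$ smallest atoms of $\xi_N$ and those of $\Pi_N$ tends to zero if and only if $k_N=o(N^{\kappa_p})$.
\end{cor}

\begin{cor}\label{bulk}
Let $a_N/N\to E\in(-E_0,0)$. Center $\xi_N$ at $a_N$ and dilate it by the density of $\nu_N$ at $a_N$, which is $e^{N\Theta_p(E)+o(N)}$. The resulting process converges to the Poisson process of unit intensity on $\R$, in total variation on every bounded interval.
\end{cor}

\subsection*{Poisson statistics in related models}

For discrete spin systems, Bauke and Mertens \cite{BM} conjectured that the energy levels in a microscopic window behave as in the Random Energy Model. Bovier and Kurkova \cite{BK} proved this for a wide class of models, at energies that are not too large. Ben Arous, Gayrard and Kuptsov \cite{BGK} studied how large a random set of configurations can be before REM behavior is lost. Corollaries \ref{lowest} and \ref{bulk} answer analogous questions for critical values, where the set of configurations itself depends on the disorder. For stationary fields in fixed dimension, Poisson approximation of high local maxima is studied in \cite{BH}.

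\subsection*{Method of proof: moments and extrapolation}

The exponent $\kappa_p$ comes from a single degree of freedom of $H_N$. For even $p$ it is the spherical mean, which shifts all critical values. For odd $p$ it is the norm of the coefficient tensor, which scales them. Either one changes the local density of critical values by a random factor with variance of order $N^{-\kappa_p}$. We show by a Hermite expansion that the two-point function has no larger correction (Proposition \ref{two}).

A point process is Poisson when conditioning on an atom at $u$ does not change the law of the other atoms. This is the basis of the Palm approach to Stein's method \cite{BB,CX}, which we use to second order. Our main step shows that the conditional law is, up to negligible errors, holomorphic in $u$ on a disc much larger than $I$ (Proposition \ref{extra}). We can then extrapolate it from a nearby interval that contains many more critical values, where the two-point estimate applies.

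To prove holomorphy we move one critical value while keeping all the others in $I$ fixed. Perturbing the Hamiltonian in order to move critical values is an idea taken from \cite{SZ}. For odd $p$ we must hold about $N^{p-2}$ values fixed at once, so we need a Gram matrix of that size to be well conditioned (Proposition \ref{gram}). We prove this by polynomial interpolation, in the spirit of \cite{CGTV}.

\subsection*{Structure of the paper}

Section \ref{not} contains notation and one-point estimates, which are proved in the Appendix. In Section \ref{main} we state the auxiliary results and deduce the theorems and corollaries from them. The auxiliary results are proved in Sections \ref{corr}, \ref{secgram} and \ref{secextra}.

\section{Notation}\label{not}

From now on we work on the unit sphere, with uniform probability measure $d\sigma$, and with the field $T(\sigma)=N^{-1/2}H_N(\sqrt N\sigma)$. We write $\xi,\nu,\Pi$ for the correspondingly rescaled objects. Set $n=N-1$, $\kappa=\kappa_p$ and $\gamma=\gamma_p$.

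Let $V$ be the space of homogeneous polynomials of degree $p$, identified with symmetric tensors and given their Euclidean norm $|\cdot|$. Then $T$ is a standard Gaussian vector in $V$. For $w\in V$ let $\|w\|_\infty\le|w|$ be the maximum of $|w(\sigma)|$ on the sphere. Derivatives of $w$ at bounded points have operator norm at most $C\|w\|_\infty$. A standard Gaussian vector $g$ in any subspace of $V$ satisfies $\|g\|_\infty\le C_1\sqrt N$ with probability at least $1-e^{-cN}$. Spherical derivatives are written $\nabla$ and Euclidean ones $\partial$.

Throughout, $N$ is large and $\delta>0$ is a small constant depending only on $p$. Constants $c,C$ may depend on fixed integers such as $m$ below. A constant that multiplies $\delta$ in an exponent depends only on $p$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

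Unit vectors are \emph{nearly orthogonal} (n.o.) if their pairwise inner products are at most $\bar r=N^{-1/2+\delta}$ in absolute value. By \cite[Lemma 7]{S} we can fix $E_*$ with $E_0<E_*<(2\frac{p-1}{p-2}\log(p-1))^{1/2}$. An energy $u$ is \emph{admissible} if $|u|\le E_*\sqrt N$.

For a function $F$ of a standard Gaussian vector, let $F^{(d)}$ be its Hermite component of degree $d$, and let $P_tF=\sum_dt^dF^{(d)}$. We use the following inequality \cite[Theorem 1]{CDP}. If $Z_1,\dots,Z_m$ are standard Gaussian vectors which are jointly Gaussian with covariance $I+A\preceq qI$, then
\begin{equation}\label{holder}
\E\prod_i|F_i(Z_i)|\le\prod_i\|F_i\|_q.
\end{equation}
Applying it to the covariance $I+A/\alpha$ gives
\begin{equation}\label{holder2}
\Big|\E\prod_iF_i(Z_i)\Big|\le\prod_i\|P_{\sqrt\alpha}F_i\|_2\qquad\text{if }\|A\|\le\alpha\le1.
\end{equation}

At any $\sigma$ we have $\nabla^2T(\sigma)=\sqrt{p(p-1)}\,(X_\sigma-\gamma T(\sigma))$, where $X_\sigma$ is an $n\times n$ GOE matrix with off-diagonal variance $1$. The vector
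\[
Z_\sigma=\big(T(\sigma),\ \nabla T(\sigma)/\sqrt p,\ X_\sigma/\sqrt2\big)
\]
is standard Gaussian \cite[Lemma 3.2]{ABC}. For such a GOE matrix $X$ put
\begin{equation}\label{rho}
D(x)=\E|\det(X-x)|,\qquad f_u(X)=\frac{|\det(X-\gamma u)|}{D(\gamma u)},\qquad\rho(u)=c_Ne^{-u^2/2}D(\gamma u).
\end{equation}
The constant $c_N$ is chosen so that $\rho$ is the density of $\nu$ (on the negative half-line if $p$ is odd).

Consider ordered $m$-tuples $\sigma=(\sigma_i)$ of linearly independent critical lines, with values $u=(u_i)$. The Kac--Rice formula \cite[Chapter 6]{AW} reads
\begin{equation}\label{KR}
\E\sum_\sigma G(\sigma,u,T)=\iint\phi_\sigma(u)\,\E_{\sigma,u}\Big[G\prod_if_{u_i}(X_{\sigma_i})\Big]\,d\sigma\,\nu^{\otimes m}(du).
\end{equation}
Here $\E_{\sigma,u}$ conditions on $T(\sigma_i)=u_i$ and $\nabla T(\sigma_i)=0$ for all $i$. The factor $\phi_\sigma(u)$ is the joint density of these variables divided by the product of their marginal densities. As $V$ is finite dimensional, the coarea formula gives \eqref{KR} for every measurable $G\ge0$. We write $\Phi(\sigma,u)$ for the integrand with $G=1$.

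\begin{lem}\label{GOE}
Uniformly for $x/\sqrt N$ and $u/\sqrt N$ in compact sets,
\begin{gather*}
|D'(x)|\le C\sqrt ND(x),\qquad|D''(x)|\le CND(x),\qquad\|f_u\|_2\le CN,\\
\|f_u^{(1)}\|_2+\|f_u^{(2)}\|_2\le C,\qquad\|f_u^{(d)}\|_2\le C_d(\log N)^{d/2}.
\end{gather*}
\end{lem}

\begin{lem}\label{dens}
The following hold uniformly for $E=u/\sqrt N$ in compact subsets of the indicated sets.

\textup{(a)} On $(-\infty,0]$: $|\rho'|\le C\sqrt N\rho$ and $\rho(u)=e^{N\Theta_p(E)+o(N)}$.

\textup{(b)} On $(-\infty,-E_\infty)$: $\E[f_u;\lambda_{\min}(X-\gamma u)\le c\sqrt N]\le e^{-cN}$. Moreover $\rho=(1+o(1))\rho_0$, where $(\log\rho_0)'=\sqrt N(\Theta_p'(E)+o(1))$ and $(\log\rho_0)''=O(1)$.

\textup{(c)} On $(-\infty,0)\setminus\{-E_\infty\}$: $\rho'/\rho=\sqrt N(\Theta'_p(E)+o(1))$.
\end{lem}

Finally, let $\mathcal H\subset V$ be the subspace of harmonic polynomials, so $\dim\mathcal H\asymp N^p$. Its reproducing kernel on the sphere is $Y(\langle\sigma,\tau\rangle)$, where $Y(r)=r^p+\sum_{1\le i\le p/2}O(N^{-i})r^{p-2i}$ is a Gegenbauer polynomial. Thus $Y(1)=1+O(1/N)$, and $|Y^{(j)}(r)|\le C\bar r^{p-j}$ for $|r|\le2\bar r$ and $j\le2$. For a finite set $S$ of points, $\mathcal E_S:\mathcal H\to\R^S$ denotes evaluation on $S$.

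\section{Proof of Theorems \ref{upper} and \ref{lower} and of the corollaries, assuming the auxiliary results}\label{main}

\subsection{Auxiliary results}

\begin{prop}\label{two}
For $m=2$, uniformly in admissible $u_1,u_2$,
\[
\int_{\rm n.o.}\Phi(\sigma,u)\,d\sigma=1+O(N^{-\kappa}).
\]
\end{prop}

Let $\mathcal N_m(\chi)$ be the sum of $\prod_i\chi(u_i)$ over all n.o.\ $m$-tuples of critical lines.

\begin{lem}\label{sep}
\textup{(a)} Let $B$ be a set of admissible energies with $\nu(B)\le e^{CN^\delta}$. W.o.p., the critical lines with values in $B$ are n.o., and their Hessians have all singular values at least $e^{-\sqrt N}$.

\textup{(b)} Let $0\le\chi\le1$ be supported on admissible energies, with $\int\chi\,d\nu\le N^p$. If an event $\mathcal B$ has negligible probability, then $\E[\mathcal N_m(\chi);\mathcal B]$ is negligible for every fixed $m$.
\end{lem}

\begin{prop}\label{gram}
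Let $B$ be a set of admissible energies with $\nu(B)\le CN^{p-2}$. Let $S$ contain one point of each critical line with value in $B$. W.o.p., $|S|\le N^{p-2+\delta}$ and $\|\mathcal E_S\mathcal E_S^*-I\|\le1/4$.
\end{prop}

The last auxiliary result needs some preparation. Let $I\subset(-\infty,0]$ have right endpoint $a$ and mass $\lambda=\nu(I)\in[1,N^{p-2}]$. Then $a\ge-(E_0+o(1))\sqrt N$. Define
\[
\ell=\min\{N^{-1/2},N^{p-2}/\rho(a)\},\qquad L_0=N^{\delta/2}\ell,\qquad L=N^\delta\ell.
\]
If $\rho(a)\ge C_0N^{p-3/2}$ with $C_0$ large, Lemma \ref{dens}(a) gives $|I|\le2\ell$. Otherwise $\ell\asymp N^{-1/2}$ and $a=-(E_0+o(1))\sqrt N$. In that case, by Lemma \ref{dens}(b) and \eqref{Theta}, the part of $I$ below $a-C\ell\log N$ has mass $O(N^{-2p})$. Discarding this part affects neither theorem. So we assume
\[
|I|\le C\ell\log N,\qquad 1/2\le\lambda\le C\rho(a)\ell.
\]
We define $\beta$, $\Gamma$ and a reference interval $J$, disjoint from $I$, in two cases.
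\begin{itemize}
\item If $a\le-\frac12(E_0+E_\infty)\sqrt N$, let $\beta=(\log\rho_0)'(a)\asymp\sqrt N$, $\Gamma=c\sqrt N$ and $J=[a+L_0,a+2L_0]$.
\item Otherwise $\ell$ is exponentially small. Let $\beta=0$, $\Gamma=e^{-\sqrt N}$ and $J=[a-2L_0,a-L_0]$.
\end{itemize}
In both cases,
\begin{equation}\label{scales}
\rho(a+y)\asymp\rho(a)e^{\beta y}\ \ (|y|\le L),\qquad L/\Gamma\le CN^{-1+\delta},\qquad\sqrt NL=o(\Gamma^2).
\end{equation}
Let $\mathcal G$ be the event that the following three conditions hold.
\begin{itemize}
\item $\|T\|_\infty\le C_1\sqrt N$.
\item The critical lines with values in $[a-L,a+L]$ are n.o., and their Hessians have singular values at least $\Gamma$.
\item The conclusion of Proposition \ref{gram} holds with $B$ the $2\ell$-neighborhood of $I$.
\end{itemize}
By Lemmas \ref{dens}(b) and \ref{sep}(a) and Proposition \ref{gram}, $\mathcal G$ holds w.o.p. Set $\tilde\xi=\mathbf 1_{\mathcal G}\xi$ and $\eta=\tilde\xi|_I$.

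Fix an integer $q\ge8p/\delta$. Let $p_k$ be the orthonormal polynomials of the uniform probability measure on $J$. For $x\in I$ and $w\in J$ put
\[
\mathcal K(x,w)=\frac{e^{\beta(x-w)}}{L_0}\sum_{k<q}p_k(x)p_k(w),\qquad\chi(w)=\frac{e^{-\beta(w-a)}}{\rho(a)L_0}.
\]
Then
\begin{equation}\label{kernel}
|\mathcal K(x,w)|\le C\rho(x)\chi(w),\qquad\int_J\chi\,d\nu\le C,\qquad\sup_J\chi\le CN^{2-p-\delta/2}.
\end{equation}
The last bound is immediate if $\ell=N^{p-2}/\rho(a)$. Otherwise it follows from $\rho(a)\ell\ge c$ and $\beta L_0\ge cN^{\delta/2}$.

\begin{prop}\label{extra}
For $m\in\{1,2\}$, uniformly over measurable $G$ with $|G|\le1$,
\[
\E\sum_{x}G\Big(x;\eta-\sum_i\delta_{x_i}\Big)=\E\sum_{w}\int_{I^m}G(x;\eta)\prod_i\mathcal K(x_i,w_i)\,dx+O(N^{-2p}).
\]
The sums run over ordered $m$-tuples of distinct atoms of $\eta$ and of $\tilde\xi|_J$, respectively.
\end{prop}

\subsection{Proof of Theorem \ref{upper}}

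If $\nu(I)<1$ we enlarge $I$, and if $\nu(I)>N^\kappa$ there is nothing to prove. So we are in the setting above, and we may replace $\xi|_I$ by $\eta$.

Let $g$ be supported on $J$ with $|g|\le C\chi$. By Lemma \ref{sep}(b), the first two moments of $\tilde\xi(g)$ are given, up to negligible errors, by \eqref{KR} for single lines and for n.o.\ pairs. Hence Proposition \ref{two} and \eqref{kernel} yield
\begin{equation}\label{var}
\operatorname{Var}\tilde\xi(g)\le CN^{-\kappa},\qquad\E\tilde\xi(g^2)=o(N^{-\kappa}).
\end{equation}
Set $\hat\rho(x)=\int_J\mathcal K(x,w)\tilde\xi(dw)$. The measure $\nu|_I-\E\eta$ has negligible mass. Applying Proposition \ref{extra} to functions of $x$ alone therefore gives $\|\E\hat\rho-\rho\|_{L^1(I)}=O(N^{-2p})$. Also $|\E\hat\rho|\le C\rho$. With \eqref{var}, we obtain
\begin{equation}\label{L2}
\E\int_I\Big((\hat\rho(x)-\rho(x))^2+\int_J\mathcal K(x,w)^2\tilde\xi(dw)\Big)\frac{dx}{\rho(x)}\le C\lambda N^{-\kappa}.
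\end{equation}

Let $F$ be a function of configurations in $I$ with $0\le F\le1$. For a configuration $\omega$, let $\omega_t$ be obtained by keeping each atom with probability $t$ and adding an independent Poisson process of intensity $(1-t)\nu|_I$. Put $\varphi(t)=\E F(\eta_t)$. We must bound $\varphi(1)-\varphi(0)$. Define
\[
G_t(x,y;\omega)=\E\big[F(\omega_t+\delta_x+\delta_y)-F(\omega_t+\delta_x)-F(\omega_t+\delta_y)+F(\omega_t)\big].
\]
Differentiating, we find that $|\varphi'(0)|\le\|\nu|_I-\E\eta\|$ is negligible, and that
\[
\varphi''(t)=\E\Big[\sum_{x\ne y}G_t(x,y;\eta-\delta_x-\delta_y)-2\int_I\sum_xG_t(x,y;\eta-\delta_x)\nu(dy)+\iint_{I^2}G_t(x,y;\eta)\,d\nu^{\otimes2}\Big],
\]
with sums over the atoms of $\eta$. Proposition \ref{extra} turns this into
\begin{gather*}
\varphi''(t)=\E\iint_{I^2}G_t(x,y;\eta)\,\Xi(x,y)\,dx\,dy+O(\lambda N^{-2p}),\\
\Xi(x,y)=(\hat\rho-\rho)(x)(\hat\rho-\rho)(y)-\int_J\mathcal K(x,w)\mathcal K(y,w)\tilde\xi(dw).
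\end{gather*}
Apply Bessel's inequality to the second Poisson chaos of the added process \cite[Theorem 18.6]{LP}. It gives $\|G_t(\cdot,\cdot\,;\omega)\|_{L^2(\nu\otimes\nu)}\le\sqrt2/(1-t)$ for every $\omega$. On the other hand, the mean of $\|\Xi/(\rho\otimes\rho)\|_{L^2(\nu\otimes\nu)}$ is at most the left side of \eqref{L2}. Hence $|\varphi''(t)|\le C\lambda N^{-\kappa}/(1-t)$. The theorem follows from
\[
\varphi(1)-\varphi(0)=\varphi'(0)+\int_0^1(1-t)\varphi''(t)\,dt.\qed
\]

\subsection{Proof of Theorem \ref{lower}}

By passing to a subinterval with the same right endpoint we may assume $\lambda\le N^\kappa$. Put $g(w)=\int_I\mathcal K(x,w)dx$ for $w\in J$, and $\hat\lambda=\tilde\xi(g)$. By the previous proof,
\[
|g|\le C\lambda\chi,\qquad\int g\,d\nu=\lambda+O(N^{-2p}),\qquad\E(\hat\lambda-\lambda)^2\le C\lambda^2N^{-\kappa}.
\]
We first show that the fluctuations of $\hat\lambda$ are really of this size.

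For even $p$, write the spherical mean of $T$ as $sZ$, with $Z$ standard normal and $s\asymp N^{-p/4}$. Tilting the law of $Z$ shifts all critical values. By Lemma \ref{dens}(c),
\[
\E[\xi(g)Z]=-s\int g\rho'\,du=-s\sqrt N\lambda\,(\Theta_p'(E)+o(1)).
\]
For odd $p$, let $d=\dim V$ and $Z=(|T|^2-d)/\sqrt{2d}$. Differentiating in the scale of $T$ gives
\[
\E[\xi(g)Z]=-\frac1{\sqrt{2d}}\int g\,(u\rho)'\,du=-\frac{N\lambda}{\sqrt{2d}}\,(E\Theta'_p(E)+o(1)).
\]
In both cases the result has order $\lambda N^{-\kappa/2}$. Replacing $\xi$ by $\tilde\xi$ causes a negligible error. This follows from the Cauchy--Schwarz inequality and Lemma \ref{sep}(b), since $\E[\xi(|g|)Z^2]\le N^C$ by \eqref{KR} and Lemma \ref{GOE}. As $\E Z=0$ and $\E Z^4\le C$, H\"older's inequality gives $c_0>0$ with
\begin{equation}\label{anti}
\PP\{|\hat\lambda-\lambda|\ge c_0\lambda N^{-\kappa/2}\}\ge c_0.
\end{equation}

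Let $K=\eta(I)$. Choose a constant $M$ such that a Poisson($\lambda$) variable lies within $M\sqrt\lambda$ of $\lambda$ with probability at least $1-c_0/4$. We may assume that $K$ does so with probability at least $1-c_0/2$, since otherwise we are done. Let $\vartheta(k)=\vartheta_0((k-\lambda)/(M\sqrt\lambda))$, where $\vartheta_0:\R\to[0,1]$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. Put
\[
F(k)=k(k-1)\vartheta(k-2)-2\lambda k\,\vartheta(k-1)+\lambda^2\vartheta(k).
\]
The Poisson($\lambda$) mean of $F$ is zero. With $\mathsf d$ the backward difference,
\[
F(k)=((k-\lambda)^2-k)\vartheta(k)-2k(k-1-\lambda)\,\mathsf d\vartheta(k)+k(k-1)\,\mathsf d^2\vartheta(k),
\]
so $|F|\le C\lambda$. By Proposition \ref{extra}, \eqref{var} and \eqref{anti},
\[
\E F(K)=\E\big[\big((\hat\lambda-\lambda)^2-\tilde\xi(g^2)\big)\vartheta(K)\big]+O(\lambda N^{-2p})\ge c\lambda^2N^{-\kappa}.
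\]
Dividing by $\sup|F|$ proves the theorem.\qed

\subsection{Proof of Corollaries \ref{lowest} and \ref{bulk}}

Suppose $k_N=o(N^\kappa)$. Apply Theorem \ref{upper} to a half-line of mass $\lambda$ with $k_N\ll\lambda\ll N^\kappa$. With probability tending to one, it contains the $k_N$ smallest atoms of $\Pi$, and the claim follows.

Suppose instead that $k_N\ge cN^\kappa$ along a subsequence. Take a half-line of mass $cN^\kappa/2$. With probability tending to one it contains fewer than $k_N$ atoms of $\Pi$. A coupling of the $k_N$ smallest atoms that succeeds with probability tending to one would then couple the restrictions to this half-line. This contradicts Theorem \ref{lower} with $E=-E_0$.

Corollary \ref{bulk} follows from Theorem \ref{upper} and Lemma \ref{dens}(a), by which $\rho$ is asymptotically constant on exponentially short intervals.\qed

\section{Correlation functions: proof of Lemma \ref{sep} and Proposition \ref{two}}\label{corr}

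In this section $m$ is fixed, $u_1,\dots,u_m$ are admissible, and $f_i=f_{u_i}(X_{\sigma_i})$. Write $r_{ij}=\langle\sigma_i,\sigma_j\rangle$, $\mathbf G_k=(r_{ij}^k)$ and $\mathsf F=\operatorname{span}(\sigma_i)$. Decompose
\[
X_{\sigma_i}=\begin{pmatrix}c_i&b_i^{\mathsf T}\\b_i&M_i\end{pmatrix}\quad\text{according to}\quad\sigma_i^\perp=(\mathsf F\cap\sigma_i^\perp)\oplus\mathsf F^\perp.
\]
The parts of $T$ of degree $0$, $1$ and $2$ in the $\mathsf F^\perp$ variables are independent. The first determines the values, the gradient components along $\mathsf F$, and $c=(c_i)$. The second determines the other gradient components and $b=(b_i)$. The third determines $M=(M_i)$. Hence $c$, $b$ and $M$ are independent under $\PP_{\sigma,u}$, and the $M_i$ are GOE matrices with correlation matrix $\mathbf G_{p-2}$.

\subsection{Rough bounds}

Call a critical line \emph{regular} if its Hessian has singular values at least $e^{-\sqrt N}(1+|T|)$. The overlap $r$ of a regular line with any other critical line satisfies $1-r^2\ge e^{-3\sqrt N}$. Let $\mathcal R$ be the set of tuples for which $|r_{12}|>\bar r$, $1-r_{12}^2\ge e^{-3\sqrt N}$, and all other overlaps are at most $\bar r$ in absolute value.

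\begin{lem}\label{rough}
\textup{(a)} For n.o.\ tuples we have $\phi_\sigma(u)\le C$ and $\E_{\sigma,u}\prod_if_i^{3/2}\le N^C$. Moreover,
\[
\E_{\sigma,u}\Big[\prod_if_i;\ \sigma_1\text{ is not regular}\Big]\le N^Ce^{-\sqrt N}.
\]

\textup{(b)} $\int_{\mathcal R}\Phi(\sigma,u)\,d\sigma\le e^{-cN^{2\delta}}$.
\end{lem}

\begin{proof}
Let $\mathcal Q$ be the least value of $|T|^2$ compatible with the conditioning. Then
\begin{equation}\label{phi}
\phi_\sigma(u)=(\det\Sigma)^{-1/2}(\det\mathbf G_{p-1})^{-(N-m)/2}e^{(|u|^2-\mathcal Q)/2},
\end{equation}
where $\Sigma$ is the covariance of the values and the standardized gradient components along $\mathsf F$. These $m^2$ variables determine, with bounded coefficients, the variables $\langle T,\sigma_i^{p-1}\sigma_j\rangle$. The monomials $\sigma_i^{p-1}\sigma_j$ are distinct because $p\ge3$. Therefore $\det\Sigma\ge c(\det\mathbf G_1)^C$. If $r_*=\max_{i\ne j}|r_{ij}|$ is small, then
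\begin{equation}\label{small}
\det\mathbf G_{p-1}\ge e^{-Cr_*^4},\qquad\mathcal Q\ge u^{\mathsf T}\mathbf G_p^{-1}u\ge|u|^2-CNr_*^3.
\end{equation}

The squared norm $\|f_i\|^2_{L^2(M_i)}$ is a nonnegative polynomial of bounded degree in $(c_i,b_i)$. Its unconditioned mean is at most $CN^2$, so it is bounded by $N^C(1+|c_i|+|b_i|)^C$. Under $\PP_{\sigma,u}$, the vector $T$ has mean of norm $\sqrt{\mathcal Q}$ and covariance at most $I$. Apply \eqref{holder} in $M$ with $q=\max\{2,\|\mathbf G_{p-2}\|\}$, and use hypercontractivity for polynomials of degree at most $N$. This gives
\begin{equation}\label{dets}
\E_{\sigma,u}\prod_if_i\le N^C(1+\mathcal Q)^C(q-1)^{mN/2}.
\end{equation}

(a) For n.o.\ tuples, $\mathcal Q\le CN$ and $\|\mathbf G_{p-2}\|\le4/3$. The first bound follows from \eqref{phi} and \eqref{small}. The second follows as in \eqref{dets}, using \eqref{holder} with exponent $4/3$. At a line that is not regular, $|\det|\le e^{-\sqrt N}(1+|T|)\|\adj\|_{\rm HS}$. The entries of the adjugate are first derivatives of the determinant, so $\E\|\adj\|_{\rm HS}^2\le n\,\E\det^2$. We repeat the argument with the adjugate in place of the first determinant, and remove the factor $1+|T|$ by H\"older's inequality.

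(b) Put $r=r_{12}$. Replacing $(\sigma_2,u_2)$ by $(-\sigma_2,(-1)^pu_2)$ if necessary, assume $r>0$. Under $d\sigma$, the matrix $\mathbf G_1$ has density at most $N^C(\det\mathbf G_1)^{(N-m-1)/2}$, and $\det\mathbf G_1\le1-r^2$. For $r$ below a small constant $r_0$, the bounds \eqref{phi}--\eqref{dets} show that this density times $\Phi$ is at most $N^Ce^{-cNr^2}$, which suffices.

Let $r\ge r_0$. Identifying vectors with linear forms, consider the spaces
\[
\mathcal A=\operatorname{span}\{\sigma_1^{p-1},\sigma_2^{p-1}\},\qquad\mathcal A'=\operatorname{span}\{\sigma_1^p+\sigma_2^p,\ \sigma_1^{p-1}\sigma_2+\sigma_2^{p-1}\sigma_1\}.
\]
Their unit elements are $o(1)$ at each $\sigma_j$ with $j\ge3$, uniformly in $r$. This is clear for $r$ bounded away from $1$. For $r$ near $1$, write $\sigma_{1,2}=x\cos t\pm y\sin t$ with $x,y$ orthonormal. As $t\to0$ the spaces converge to $\operatorname{span}\{x^{p-1},x^{p-2}y\}$ and $\operatorname{span}\{x^p,x^{p-2}y^2\}$. All elements of these limits are divisible by $x$, and $\langle x,\sigma_j\rangle=O(\bar r)$. In particular,
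\[
\det\mathbf G_{p-1}=(1-r^{2p-2})(1-o(1)).
\]

Let $u_\pm=(u_1\pm u_2)/\sqrt2$, and let $Z_+$ be the projection of the conditioned $T$ on $\mathcal A'$. A $2\times2$ computation gives $|Z_+|^2=(1-g(r))u_+^2$, where
\[
g(r)=\frac{r^p-r^{2p-2}}{1-r^{2p-2}+(p-1)r^{p-2}(1-r^2)}\in[0,1).
\]
We use $|T|^2\ge2\langle T,Z\rangle-|Z|^2$ with $Z=Z_++u_-(\sigma_1^p-\sigma_2^p)/\sqrt2+\sum_{j\ge3}u_j\sigma_j^p$. The first two terms are orthogonal by symmetry, and the other cross terms are $o(N)$. Hence $\mathcal Q\ge|u|^2-g(r)u_+^2-o(N)$.

In \eqref{dets} we have $q=2+o(1)$, and $(1-r^2)^{-C}=e^{o(N)}$ on $\mathcal R$. So the density of $\mathbf G_1$ times $\Phi$ is at most $e^{N\Psi(r)+o(N)}$, where
\[
\Psi(r)=\frac12\log\frac{1-r^2}{1-r^{2p-2}}+E_*^2\,g(r).
\]
Lemma 7(1) of \cite{S} states that, for $E_*^2<2\frac{p-1}{p-2}\log(p-1)$, the continuous extension of $\Psi$ to $[-1,1]$ attains its maximum only at $r=0$. Thus $\Psi\le-c$ on $[r_0,1]$.
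\end{proof}

Almost surely, no linearly dependent tuple in $\mathcal R$ is critical. Indeed, these tuples form a set of dimension at most $mn-(N-m+1)$. Since $\mathbf G_{p-1}$ is invertible, criticality imposes at least $m(N-m)$ independent conditions, and this number is larger. So \eqref{KR} applies on all of $\mathcal R$.

\begin{proof}[Proof of Lemma \ref{sep}]
Part (a) follows from Lemma \ref{rough} with $m=1,2$ and Markov's inequality.

For (b) we use induction on $m$, with $\mathcal N_0=1$. By Lemma \ref{rough}(a), $\E\mathcal N_j\le N^{C_j}$ for each $j$, and we may discard tuples whose first line is not regular. Given an n.o.\ $(m-1)$-tuple, let $R$ be the sum of $\chi$ over the regular lines that are n.o.\ to it. By Cauchy--Schwarz,
\[
\Big(\E\Big[\sum R\prod\chi;\mathcal B\Big]\Big)^2\le\E[\mathcal N_{m-1};\mathcal B]\cdot\E\sum R^2\prod\chi,
\]
where the sums run over n.o.\ $(m-1)$-tuples. The last factor is at most $\E\mathcal N_m+\E\mathcal N_{m+1}$ plus a sum over tuples in $\mathcal R$. By Lemma \ref{rough}(b) it is at most $N^C$.
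\end{proof}

\subsection{The Hermite expansion}

Let $\mathsf L_u$ be the formal density, with respect to the law of $Z_\sigma$, of the following probability measure: the value is $u$, the gradient is $0$, and $X$ has density $f_u$ relative to the GOE. Its Hermite components $\mathsf L_u^{(d)}$ are polynomials, and $P_t\mathsf L_u$ is a probability density for $0\le t<1$. Define
\[
\Phi_k(\sigma,u)=\sum_{d_1+\dots+d_m=2k}\E\prod_i\mathsf L_{u_i}^{(d_i)}(Z_{\sigma_i}),\qquad\text{so that }\Phi_0=1.
\]
For a single coordinate fixed at $u$, Mehler's formula shows that the smoothed density has squared $L^2$ norm
\begin{equation}\label{mehler}
(1-t^4)^{-1/2}e^{u^2t^2/(1+t^2)}.
\end{equation}
Together with hypercontractivity and $\|f_u\|_2\le CN$, this gives, for every fixed $q$,
\begin{equation}\label{Lq}
\|P_t\mathsf L_u\|_q\le C_q\ \ (t^2\le1/N),\qquad\|\mathsf L_u^{(d)}\|_q\le C_qN^{d/2}.
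\end{equation}
Consequently, for $0\le z\le N^{-1-\delta}$ and fixed $k_*$,
\begin{equation}\label{smallz}
\E\prod_iP_{\sqrt z}\mathsf L_{u_i}(Z_{\sigma_i})=\sum_{k\le k_*}z^k\Phi_k+O(N^{-\delta k_*}).
\end{equation}
For n.o.\ tuples the expansion remains valid up to $z=1$.

\begin{lem}\label{expand}
Let $\sigma$ be n.o.\ and $\alpha=N^{1-p/2}(1+\sqrt Nr_*)^p$, where $r_*=\max_{i\ne j}|r_{ij}|$. Given $A$, for every large enough fixed $k_*$,
\[
\Phi=\sum_{k\le k_*}\Phi_k+O(N^{-A}),\qquad|\Phi_k|\le C_k(\alpha\log N)^k.
\]
For $m=2$ and $k\le2$ the logarithm can be omitted. In particular, $\Phi\le2$.
\end{lem}

\begin{proof}
Since $f_u$ is invariant under conjugation, $f_u^{(d)}$ corresponds to an $O(n)$-invariant tensor with $2d$ indices. Let $\pi$ be an orthogonal projection of rank less than $m$ in $\R^n$. For any invariant tensor $\mathsf T$, applying $\pi$ to $s$ of the indices gives
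\begin{equation}\label{inv}
|(\pi^{\otimes s}\otimes I)\mathsf T|^2\le(Cs/N)^{s/2}|\mathsf T|^2.
\end{equation}
Indeed, by invariance we may take $\pi$ uniformly random. With $\pi'$ an independent copy, $\|\E\pi^{\otimes s}\|_{\rm HS}^2=\E(\tr\pi\pi')^s\le(Cs/N)^s$. Below, $\pi$ is the projection on $\mathsf F\cap\sigma_i^\perp$.

\emph{Step 1: truncation.} Let $d_*=\lfloor N^{1/10}\rfloor$, and let $\bar f_i$ be the projection of $f_i$ on polynomials of degree at most $d_*$. We show that replacing all the $f_i$ by $\bar f_i$ changes $\Phi$ negligibly. By telescoping, it is enough to bound $\E_{\sigma,u}\prod_iF_i$, where one factor is $R=f_j-\bar f_j$ and every other factor is $f_i$ or $\bar f_i$.

Let $\epsilon=m\bar r$. Let $\mathsf N_F(c_i,b_i)$ be the $L^2(M_i)$ norm of the function obtained by applying $P_{\sqrt\epsilon}$ to $F$ in the variable $M_i$ only. By \eqref{holder2}, the conditional expectation of $\prod_iF_i$ given $(c,b)$ is bounded by $\prod_i\mathsf N_{F_i}$.

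Under the unconditioned law, $\E\mathsf N_R^2=\sum_{d>d_*}\langle f_j^{(d)},\mathsf D^{\otimes d}f_j^{(d)}\rangle$. Here $\mathsf D$ multiplies the $M$ block by $\epsilon$ and fixes the other blocks. We have $\mathsf D\preceq I$ and $\mathsf D\preceq\epsilon I+\pi\otimes I+I\otimes\pi$. Use the second bound on $d_*$ of the factors and the first on the others. Then \eqref{inv} gives
\begin{equation}\label{tail}
\E\mathsf N_R^2\le\big(\epsilon+C\sqrt{d_*/N}\big)^{d_*}\|f_j\|_2^2\le N^{-d_*/3}.
\end{equation}

We now pass to the conditioned law. The $N-m$ rows of $b_i$ are independent and centered, with covariance $I-O(\bar r^2)$. So the density of $b_i$ relative to its unconditioned law is bounded in every $L^q$. The vector $c$ has bounded dimension, bounded covariance, and mean $O(\sqrt N\bar r^{p-2})=O(N^\delta)$.

The determinant and $\bar f_i$ are polynomials of degree at most $d_*$ in $(c_i,b_i)$. The orthonormal Hermite polynomials satisfy $|h_k(x)|\le(C+C|x|/\sqrt{d_*})^{d_*}$ for $k\le d_*$. With hypercontractivity in $b_i$, this gives, for fixed $q$,
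\begin{equation}\label{growth}
\|\mathsf N_{F_i}(c_i,\cdot)\|_{L^q(b_i)}\le(C+C|c_i|/\sqrt{d_*})^{Cd_*}.
\end{equation}
The same bound holds for the local Lipschitz constant of $c_j\mapsto\|\mathsf N_R(c_j,\cdot)\|_{L^2(b_j)}$.

For a large constant $B$, \eqref{growth} shows that the event $|c|>B\sqrt{d_*}$ contributes at most $e^{-d_*}$. On the ball of radius $B\sqrt{d_*}+1$, the unconditioned density of $c_j$ is at least $C^{-d_*}$, and the Lipschitz constant is at most $C^{d_*}$. Hence \eqref{tail} implies the pointwise bound $\|\mathsf N_R(c_j,\cdot)\|_{L^2(b_j)}\le N^{-cd_*}$ for $|c_j|\le B\sqrt{d_*}$. By \eqref{growth} and H\"older's inequality, this region contributes at most $C^{d_*}N^{-cd_*}$. Both contributions are negligible.

\emph{Step 2: summation.} Use bars for the objects built from the $\bar f_i$. Let $I+A$ be the covariance of $(Z_{\sigma_i})_i$, and let $\bar\Phi(z)$ be the Kac--Rice integrand computed with covariance $I+zA$. The block of $A$ for the values and gradients has norm $o(1)$, and the $\bar f_i$ are polynomials. Therefore $\bar\Phi(z)$ is holomorphic for $|z|<2$. For small $z>0$ it equals $\E\prod_iP_{\sqrt z}\bar{\mathsf L}_{u_i}(Z_{\sigma_i})$. Hence $\bar\Phi(1)=\sum_k\bar\Phi_k$. Note that $\bar\Phi_k=\Phi_k$ for $2k\le d_*$.

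Say that a coordinate of $Z_{\sigma_i}$ has type $(j,l)$ if it is a derivative of order $j$ with $l$ of its directions in $\mathsf F^\perp$. For $i\ne i'$, the block of $A$ between types $(j,l)$ and $(j',l')$ vanishes unless $l=l'$. If $l=l'$, its norm is at most $Cr_*^{(p-j-j'+l)_+}$. This is because, in the inner product of the two tensors, at least $p-j-j'+l$ copies of $\sigma_i$ must be paired with $\sigma_{i'}$.

Let $\omega$ be the diagonal matrix with entry $\frac12N^{(2j-l-2)/4}$ on type $(j,l)$. The bound on the blocks gives
\[
\|\omega^{-1}A\omega^{-1}\|\le C\alpha.
\]
Let $P_\omega$ multiply each Hermite monomial by the corresponding product of entries of $\omega$. In Wick's formula, every term of a product of total degree $2k$ contains $k$ entries of $A$. So we may replace $A$ by $\omega^{-1}A\omega^{-1}/(C\alpha)$, at the price of applying $P_\omega$ and multiplying by $(C\alpha)^k$. Then \eqref{holder} gives
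\[
\Big|\E\prod_i\bar{\mathsf L}_{u_i}^{(d_i)}(Z_{\sigma_i})\Big|\le(C\alpha)^k\prod_i\|P_\omega\bar{\mathsf L}_{u_i}^{(d_i)}\|_2,\qquad\sum_id_i=2k.
\]
By \eqref{mehler}, the value and the gradient contribute a bounded factor to each norm. On the Hessian, $\omega$ gives a factor $N^{1/4}$ to each index lying in $\mathsf F$. By \eqref{inv}, $\|P_\omega f_u^{(d)}\|_2\le(Cd)^{d/2}\|f_u^{(d)}\|_2$.

For fixed $k$, the bounds on $\Phi_k$ now follow from Lemma \ref{GOE}. When $m=2$, only $d_1=d_2=k$ contributes, which removes the logarithm for $k\le2$. For every $k$ we obtain $|\bar\Phi_k|\le N^C(C\alpha d_*)^k$. Since $C\alpha d_*\le N^{-1/4}$, this controls the tail of the series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
A uniform pair is n.o.\ w.o.p., and $\sqrt Nr_{12}$ has bounded moments. By Lemma \ref{expand}, the terms with $k\ge2$ contribute $O(N^{2-p})$, and $\Phi_1$ contributes $O(N^{1-p/2})$. The function $\mathsf L_u^{(1)}(Z_\sigma)$ is a linear combination of $T(\sigma)$ and $\tr X_\sigma$. For odd $p$ it changes sign with $\sigma$, so $\Phi_1$ integrates to zero.
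\end{proof}

\section{Proof of Proposition \ref{gram}}\label{secgram}

By Lemma \ref{sep}(a), $S$ is n.o.\ w.o.p. By Lemma \ref{expand}, $\E\mathcal N_m(\mathbf 1_B)\le2\nu(B)^m$ for every fixed $m$. Markov's inequality gives the bound on $|S|$.

For a finite set of points, let $\mathbf Y$ be the matrix $(Y(\langle\sigma,\tau\rangle))$ with its diagonal set to zero. It remains to show that $\|\mathbf Y\|\le1/8$ w.o.p.\ for the set $S$.

\emph{Uniform points.} Consider first a Poisson process of intensity $K\,d\sigma$, with $K=N^{p-2+\delta}$. We claim that
\begin{equation}\label{unif}
\|\mathbf Y\|\le N^{-1+C\delta}\quad\text{w.o.p.}
\end{equation}
(Compare \cite{GMMM} for estimates of this type.) Split the points into $S_1$ and $S_2$ by fair coins. Then $\mathbf Y$ is four times the average of its $S_1\times S_2$ block. By Jensen's inequality for moments, it suffices to bound this block. The sets $S_1,S_2$ are independent uniform samples, of size at most $K$ w.o.p.

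We use the matrix Chernoff bound \cite[Theorem 1.1]{Tr}. Suppose that independent positive semidefinite $d\times d$ matrices have norms at most $R$, and that the sum of their means has norm at most $\mu$. Then the norm of their sum exceeds $t\ge\mu$ with probability at most $d(e\mu/t)^{t/R}$.

The matrix $\mathcal E_{S_1}^*\mathcal E_{S_1}$ is a sum of rank one matrices of norm at most $1$. By Schur's lemma each has mean $O(N^{-p})I$. Hence $\|\mathcal E_{S_1}\|^2\le N^\delta$ w.o.p. Given such an $S_1$, apply the bound to $\sum_{\tau\in S_2}y_\tau y_\tau^{\mathsf T}$, where $y_\tau=(Y(\langle\sigma,\tau\rangle))_{\sigma\in S_1}$. W.o.p.\ every $\tau$ has overlap at most $\bar r$ with all of $S_1$, so we discard those that do not. We may then take $R=CK\bar r^{2p}$ and $\mu=CKN^{\delta-p}$. Both are at most $N^{-2+C\delta}$, which proves \eqref{unif}.

\emph{Interpolation.} Fix $m$. Expand $\tr\mathbf Y^{2m}$ as a sum over closed walks, and let $\mathcal T$ be the part coming from walks whose vertex set is n.o. Apply \eqref{KR} and Lemma \ref{expand} to each coincidence pattern of the walk. For $k_*$ large, the critical lines satisfy
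\[
\E\mathcal T=\sum_{k\le k_*}a_k+O(N^{-2m}),
\]
where $a_k$ is obtained by replacing $\Phi$ with $\Phi_k$. A walk has at most $2m$ vertices, and each of its steps contributes $O(\bar r^p)$. Therefore
\begin{equation}\label{first}
|a_k|\le CN^{m(p-4)+Cm\delta}\,N^{k(1-p/2+C\delta)}.
\end{equation}

For $0\le z\le N^{-1-\delta}$, consider the Cox process on the sphere with intensity
\[
\Lambda_z(\sigma)=\int_BP_{\sqrt z}\mathsf L_u(Z_\sigma)\,\nu(du).
\]
By \eqref{smallz}, if $k_*$ is large then the mean of $\mathcal T$ for this process is $\sum_{k\le k_*}a_kz^k+O(N^{-2m})$. By \eqref{Lq}, $\|\Lambda_z(\sigma)\|_q\le C_qN^{p-2}$ for every $q$. So the process can be coupled to lie, w.o.p., inside a Poisson process of intensity $K\,d\sigma$. Its number of points has polynomially bounded moments, so the exceptional event contributes negligibly to the mean of $\mathcal T$. Thus \eqref{unif} gives
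\[
\Big|\sum_{k\le k_*}a_kz^k\Big|\le CN^{p-2m+Cm\delta}\qquad(0\le z\le N^{-1-\delta}).
\]
All norms on polynomials of degree at most $k_*$ are equivalent. Hence
\begin{equation}\label{second}
|a_k|\le CN^{p-2m+Cm\delta}\,N^{(1+\delta)k}.
\end{equation}

Use \eqref{first} for $k\ge2m(1-2/p)$ and \eqref{second} for smaller $k$. In both cases $|a_k|\le CN^{p-4m/p+Cm\delta}$. For small $\delta$, the critical lines therefore satisfy $|\E\mathcal T|\le CN^{p-2m/p}$.

When $S$ is n.o.\ we have $\mathcal T=\tr\mathbf Y^{2m}$. The complementary event contributes negligibly to $\E\mathcal T$, by Lemma \ref{sep}(b). Hence $\PP\{\|\mathbf Y\|>1/8\}\le C_mN^{p-2m/p}$ for every $m$.\qed

\section{Proof of Proposition \ref{extra}}\label{secextra}

We keep the setting of Section \ref{main}, with $m\in\{1,2\}$, and extend $\chi$ by $1$ on $I$. For real $u=(u_i)$ near $a$, define a measure on configurations in $I$ by
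\[
\mathcal C_u(F)=\prod_i\rho(u_i)\int_{\rm n.o.}\phi_\sigma(u)\,\E_{\sigma,u}\Big[F(\xi^\sigma|_I)\prod_if_i\Big]d\sigma.
\]
Here $\xi^\sigma$ is $\xi$ with the lines $\sigma_i$ removed. By Lemma \ref{expand}, $\mathcal C_u(1)\le2\prod_i\rho(u_i)$.

\begin{lem}\label{holo}
There are complex measures $\mathcal C^*_u$, indexed by $u\in\mathbb C^m$ with $|u_i-a|<L/2$, with the following properties.

\textup{(a)} For $|F|\le1$, the function $u\mapsto\mathcal C_u^*(F)$ is holomorphic, and
\[
|\mathcal C^*_u(F)|\le C\prod_i\rho(a)e^{\beta(\operatorname{Re}u_i-a)}.
\]

\textup{(b)} The integral $\int_{(I\cup J)^m}\|\mathcal C_u-\mathcal C_u^*\|\prod_i\chi(u_i)\,du$ is negligible.
\end{lem}

\begin{proof}[Proof of Proposition \ref{extra}, assuming Lemma \ref{holo}]
Use \eqref{KR}, \eqref{kernel}, Lemma \ref{sep}(b) and Lemma \ref{holo}(b). Up to negligible errors, the two expectations in the proposition are
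\[
\int_{I^m}\mathcal C_x^*(G(x;\cdot))\,dx\quad\text{and}\quad\int_{I^m}\int_{J^m}\mathcal C_w^*(G(x;\cdot))\prod_i\mathcal K(x_i,w_i)\,dw\,dx.
\]
Fix $x$. The function $u\mapsto e^{-\beta\sum_i(u_i-a)}\mathcal C^*_u(G(x;\cdot))$ is holomorphic and bounded by $C\rho(a)^m$ on the polydisc of radius $L/2$. On $(I\cup J)^m$ it is therefore within $C\rho(a)^m(L_0/L)^q$ of a polynomial of degree less than $q$. The kernel $\mathcal K$ reproduces $e^{\beta u}$ times any such polynomial. So the two expressions differ by at most $C\lambda^mN^{-q\delta/2}=O(N^{-2p})$.
\end{proof}

The rest of the section proves Lemma \ref{holo}.

\subsection{Moving critical points}

Suppose $\|T_*\|_\infty\le2C_1\sqrt N$, and let $\tau$ be a critical point of $T_*$ whose Hessian has singular values at least $\Gamma/2$. Let $k$ be a complex polynomial of degree $p$ with $\|k\|_\infty\le10L$. By \eqref{scales} and the implicit function theorem, $T_*+k$ has a unique critical point $\tau(k)$ within distance $c\Gamma/\sqrt N$ of $\tau$. This point is holomorphic in $k$, and the Hessian changes by $o(\Gamma)$. Write $U_\tau(k)$ for the critical value, and $\partial_w$ for the derivative in $k$ in the direction $w$. Then
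\begin{equation}\label{ift}
|\tau(k)-\tau|\le CN^{-1+\delta},\qquad|\partial_w\tau(k)|\le C\Gamma^{-1}|\partial w(\tau(k))|,\qquad\partial_wU_\tau(k)=w(\tau(k)).
\end{equation}

Displacements of this size do not affect the evaluation map.

\begin{lem}\label{stable}
Let $S$ be a set of unit vectors with $\|\mathcal E_S\|\le2$. Let $S'\subset\mathbb C^N$ be obtained by moving each point by at most $CN^{-1+\delta}$. Then $\|\mathcal E_{S'}-\mathcal E_S\|\le CN^{-1/2+\delta}$, and
\[
\sum_{\tau'\in S'}|\partial w(\tau')|^2\le CN|w|^2\qquad(w\in\mathcal H).
\]
\end{lem}

\begin{proof}
Let $v$ be harmonic of degree $d<p$. The harmonic projection of $x_av$ is
\[
v_a=x_av-\frac{|x|^2\partial_av}{N+2d-2},
\]
and $|v_a|\le|v|$. On the sphere, $\sum_ax_av_a=(1-O(1/N))v$, so $v(\tau)^2\le2\sum_av_a(\tau)^2$. By induction, harmonic polynomials of degree $p-j$ satisfy $\sum_{\tau\in S}v(\tau)^2\le CN^j|v|^2$. Apply this to the partial derivatives of $w$ of order $j$. We get $\sum_{\tau\in S}|\partial^jw(\tau)|_{\rm HS}^2\le CN^j|w|^2$. Both claims follow from Taylor's formula.
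\end{proof}

\subsection{A decomposition of the conditioned field}

Fix an n.o.\ tuple $\sigma$. Let $V^\circ$ be the subspace of $V$ whose elements vanish, together with their gradients, at all the $\sigma_i$. Under $\PP_{\sigma,u}$, the field $T$ is $\sum_iu_i\psi_i$ plus a standard Gaussian vector in $V^\circ$. The $\psi_i$ are orthogonal to $V^\circ$ and have norm at most $2$. By symmetry they depend only on the projection on $\operatorname{span}(\sigma_i)$. So, at points whose overlaps with the $\sigma_i$ are $O(\bar r)$,
\begin{equation}\label{psi}
|\psi_i|\le C\bar r^p,\qquad|\partial\psi_i|\le C\bar r^{p-1}.
\end{equation}
Set $\theta=\ell/(10C_1\sqrt N)$ and $\zeta_i=u_i-a$. With $g_0,g$ independent standard Gaussian vectors in $V^\circ$, write
\[
T=T_*+\sum_i\zeta_i\psi_i+\theta g,\qquad T_*=a\sum_i\psi_i+\sqrt{1-\theta^2}\,g_0.
\]
The law of $T_*$ does not depend on $u$.

Consider the critical lines of $T_*$, other than the $\sigma_i$, whose values are within $\ell$ of $I$ and whose Hessians have singular values at least $\Gamma/2$. Let $S$ contain one point of each. Call $T_*$ \emph{good} if the following hold.
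\begin{itemize}
\item $\|T_*\|_\infty\le2C_1\sqrt N$, and the Hessians of $T_*$ at the $\sigma_i$ have singular values at least $\Gamma/2$.
\item $|S|\le N^{p-2+\delta}$, and the overlaps between $S$ and the $\sigma_i$ are at most $2\bar r$ in absolute value.
\item $\|\mathcal E_S\|\le2$, and the restriction of $\mathcal E_S$ to $\mathcal H\cap V^\circ$ is onto, with nonzero singular values at least $1/2$.
\end{itemize}

\begin{lem}\label{good}
Let $u\in(I\cup J)^m$. If $\mathcal G$ holds and $\|g\|_\infty\le C_1\sqrt N$, then $T_*$ is good. Moreover, $\xi^\sigma|_I$ consists of those values of the lines $\tau(T-T_*)$, $\tau\in S$, that lie in $I$.
\end{lem}

\begin{proof}
We have $\|T-T_*\|_\infty\le CL_0=o(L)$, which gives the first condition. By \eqref{ift} and \eqref{psi}, continuing a line that is n.o.\ to the $\sigma_i$ between $T$ and $T_*$ changes its value by at most $\ell/10+CL\bar r^p\le\ell$. On $\mathcal G$, it follows that every line counted in $\xi^\sigma|_I$ continues to a line of $S$.

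Conversely, the lines of $S$ continue to distinct lines of $T$, different from the $\sigma_i$, with values in $[a-L,a+L]$. On $\mathcal G$ these are n.o.\ to the $\sigma_i$. Their values therefore lie within $2\ell$ of $I$. This proves the last assertion and the second condition. By Lemma \ref{stable}, the singular values of $\mathcal E_S$ lie in $[3/4,3/2]$.

It remains to restrict to $\mathcal H\cap V^\circ$. The orthogonal complement of this space in $\mathcal H$ is spanned by the representers of the values and standardized gradients at the $\sigma_i$. Their Gram matrix is $I+o(1)$. By the bounds on $Y$ and $Y'$, the squared Hilbert--Schmidt norm of $\mathcal E_S$ on their span is at most $C|S|\bar r^{2p-2}=o(1)$.
\end{proof}

\subsection{Keeping the other values fixed}

Fix a good $T_*$. Let $W$ be the orthogonal complement of $\ker\mathcal E_S$ within $\mathcal H\cap V^\circ$. Write $g=g^\perp+y$ with $y\in W$, and let $\mu$ be the standard Gaussian measure on $W$. Fix also $g^\perp$ with $\|g^\perp\|_\infty\le C_1\sqrt N$. Put
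\begin{gather*}
k(\zeta,y)=\sum_i\zeta_i\psi_i+\theta(g^\perp+y),\qquad\mathbf U(\zeta,y)=\big(U_\tau(k(\zeta,y))\big)_{\tau\in S},\\
\Omega=\{y\in W:\|y\|_\infty<2C_1\sqrt N\}.
\end{gather*}
Let $\zeta$ be complex with $|\zeta_i|<L$, and let $y$ be within distance $1$ of $\Omega$ in the complexification of $W$. By \eqref{ift}, \eqref{psi} and Lemma \ref{stable},
\[
\partial_y\mathbf U=\theta\mathcal J,\qquad\|\mathcal J-\mathcal E_S|_W\|=o(1),\qquad|\partial_\zeta\mathbf U|\le C\sqrt{|S|}\,\bar r^p\le N^{-1+C\delta}.
\]
Here $\mathcal J$ is evaluation at the moved points. By the contraction principle, for $y\in\Omega$ there is a unique $\Delta=\Delta(\zeta,y)$ in the complexification of $W$, with $|\Delta|<1$, such that
\begin{equation}\label{fix}
\mathbf U(\zeta,y+\Delta)=\mathbf U(0,y).
\end{equation}
It is holomorphic in $\zeta$, real for real $\zeta$, and satisfies
\[
|\Delta|\le CLN^{-1+C\delta}/\theta\le N^{-1/2+C\delta}.
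\]

Differentiating \eqref{fix} gives $\partial_y\Delta=\mathcal J_1^{-1}(\mathcal J_0-\mathcal J_1)$. The indices $0$ and $1$ refer to $k_0=k(0,y)$ and $k_1=k(\zeta,y+\Delta)$. By \eqref{ift}, \eqref{psi} and Lemma \ref{stable},
\[
\|\partial_y\Delta\|_{\rm HS}^2\le C\sum_{\tau\in S}|\tau(k_1)-\tau(k_0)|^2\le\frac C{\Gamma^2}\big(L^2|S|\bar r^{2p-2}+\theta^2N|\Delta|^2\big)\le CN^{-2+2\delta}.
\]

For real $\zeta$, the map $y\mapsto y+\Delta$ is therefore injective on the convex set $\Omega$, and its image contains $\{\|y\|_\infty\le C_1\sqrt N\}$. Its Jacobian with respect to $\mu$ is $e^{\mathcal L}$ (as in \cite{R}), where
\begin{align*}
\mathcal L(\zeta,y)&=\log\det(I+\partial_y\Delta)-\langle y,\Delta\rangle-\tfrac12\langle\Delta,\Delta\rangle\\
&=\tr\partial_y\Delta-\langle y,\Delta\rangle+O(N^{-1+C\delta}).
\end{align*}
This formula is holomorphic in $\zeta$.

We claim that $\mathcal L$ is small for most $y$. Let $t=N^{1/4}$. The four maps $y\mapsto y\pm t\operatorname{Re}\Delta$ and $y\mapsto y\pm t\operatorname{Im}\Delta$ are also injective on $\Omega$. So their Jacobians with respect to $\mu$ have integrals at most $1$. The logarithms of these Jacobians are $\pm t\operatorname{Re}\mathcal L+o(1)$ and $\pm t\operatorname{Im}\mathcal L+o(1)$. Hence $\int_\Omega e^{t|\mathcal L|/2}d\mu\le C$ for each $\zeta$.

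The function $e^{t|\mathcal L|/2}$ is plurisubharmonic in $\zeta$. By the mean value inequality, $\mathcal M(y)=\sup_{|\zeta_i|\le L/2}|\mathcal L(\zeta,y)|$ satisfies
\begin{equation}\label{M}
\int_\Omega e^{t\mathcal M/2}\,d\mu\le C.
\end{equation}
Let $\Omega^*=\{y\in\Omega:\mathcal M(y)\le1\}$, a set that does not depend on $\zeta$. For real $\zeta$ with $|\zeta_i|\le L/2$, the image of $\Omega\setminus\Omega^*$ has measure at most $\int_{\Omega\setminus\Omega^*}e^{\mathcal M}d\mu$. This is negligible by \eqref{M}. So the image of $\Omega^*$ has overwhelming probability.

\subsection{Proof of Lemma \ref{holo}}

The Kac--Rice weight in $\mathcal C_u$ is
\[
\prod_i\rho(u_i)\cdot\phi_\sigma(u)\prod_if_i=c_\sigma\,e^{-\frac12\langle\sum u_i\psi_i,\sum u_i\psi_i\rangle}\prod_i|\det\nabla^2T(\sigma_i)|,
\]
where $c_\sigma$ does not depend on $u$. Let $\mathcal O$ be the event that $T_*$ is good, $\|g^\perp\|_\infty\le C_1\sqrt N$ and $y\in\Omega^*$. Let $\omega^*$ be the configuration in $I$ read off from $\mathbf U(0,y)$. Let $s_i$ be the sign of $\det\nabla^2T_*(\sigma_i)$. Define
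\[
\mathcal C^*_u(F)=\int_{\rm n.o.}c_\sigma\,e^{-\frac12\langle\sum u_i\psi_i,\sum u_i\psi_i\rangle}\,\E\Big[\mathbf 1_{\mathcal O}F(\omega^*)\,e^{\mathcal L(\zeta,y)}\prod_is_i\det\nabla^2(T_*+k_1)(\sigma_i)\Big]d\sigma,
\]
with $k_1=k(\zeta,y+\Delta(\zeta,y))$ and bilinear inner products. The integrand is holomorphic in $u$.

For real $u$, change variables from $y$ to $y+\Delta$ and use \eqref{fix}. This shows that $\mathcal C^*_u$ is obtained from the integral defining $\mathcal C_u$ by two modifications. First, we restrict to the event that $T_*$ is good, $\|g^\perp\|_\infty\le C_1\sqrt N$, and $y$ lies in the image of $\Omega^*$. Second, we read the configuration from $\mathbf U(\zeta,y)$. In particular, $0\le\mathcal C_u^*(1)\le\mathcal C_u(1)$.

For $u\in(I\cup J)^m$, Lemma \ref{good} and the conclusion of the previous subsection show that these modifications have no effect, except on $\mathcal G^c$ and on an event of negligible $\PP_{\sigma,u}$-probability. After integration against $\prod_i\chi(u_i)\,du$, the first exception has negligible Kac--Rice mass by Lemma \ref{sep}(b). The second has negligible mass by Lemma \ref{rough}(a) and H\"older's inequality. This proves (b).

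For (a), we compare the modulus of the integrand at $u$ with its value at $\operatorname{Re}u$. The Gaussian factor changes by $e^{O(L^2)}$. On $\Omega^*$, the factor $e^{\mathcal L}$ changes by at most $e^2$. The two fields differ by a polynomial of norm $O(L)$ whose value at $\sigma_i$ is $\mathrm i\operatorname{Im}\zeta_i$. So, if $\mathsf A$ is the real Hessian at $\sigma_i$, the complex one is
\[
\mathsf A-\mathrm ip\operatorname{Im}\zeta_i\,I+\mathsf B,\qquad\|\mathsf B\|_{\rm HS}\le CL,\qquad\|\mathsf A^{-1}\|\le4/\Gamma.
\]
The trace of $\mathrm i\mathsf A^{-1}$ is purely imaginary. Hence the modulus of the determinant changes by a factor of at most $\exp(C\sqrt NL/\Gamma+CNL^2/\Gamma^2)\le2$. We conclude that
\[
|\mathcal C_u^*(F)|\le C\,\mathcal C_{\operatorname{Re}u}(1)\le C\prod_i\rho(\operatorname{Re}u_i).
\]
With \eqref{scales}, this is the bound in (a). It also justifies holomorphy of the integral.\qed

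\section{Appendix: proof of Lemmas \ref{GOE} and \ref{dens}}

\begin{proof}[Proof of Lemma \ref{GOE}]
Let $S_k(x)=\E\det(X_k-x)^2$, where $X_k$ is a $k\times k$ GOE matrix. K\"osters \cite[Section 2]{K} proved that
\[
\sum_k\frac{S_k(x)z^k}{k!}=\frac{e^{x^2z/(1+z)}}{(1-z)^{5/2}(1+z)^{1/2}}.
\]
By Mehler's formula, $S_k=k!\sum_{j\le k}(k-j+1)h_j^2$. Since $h_j'=\sqrt jh_{j-1}$, we get $|S_k'|\le2\sqrt kS_k$. By the joint density of the eigenvalues,
\[
Q(x):=\E\sum_i\delta(\lambda_i-x)\prod_{j\ne i}|\lambda_j-x|
\]
is a constant multiple of $e^{-x^2/4}S_{n-1}(x)$. Hence $|Q'|\le C\sqrt nQ$ in the range considered.

We next derive an equation for $D$, working with distributions in $x$. Write $\det$ for $\det(X-x)$, and let $\mathcal D=\sum_{i<j}\partial_{ij}^2+2\sum_i\partial_{ii}^2$. Homogeneity and Gaussian integration by parts give $nD-xD'=\E\,\mathcal D|\det|$. We have $\mathcal D\det=-\partial_x^2\det$. The squared gradient of $\det$ associated with $\mathcal D$ is $2\|\adj\|_{\rm HS}^2$, which equals $2(\partial_x\det)^2$ where $\det=0$. Therefore
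\[
\E\,\mathcal D|\det|=-\E[\operatorname{sgn}(\det)\,\partial_x^2\det]+4Q,\qquad D''=\E[\operatorname{sgn}(\det)\,\partial_x^2\det]+2Q.
\]
It follows that
\begin{equation}\label{ode}
D''-xD'+nD=6Q.
\end{equation}

Use the variable $y=\sqrt n(x-x_0)$, and put $w=\partial_y\log D$. The trace part of $X$ makes $D$ a Gaussian convolution, so $\partial_yw\ge-1/2$. Test \eqref{ode} against a bump function on $0\le y\le1$, and use the bound on $Q'$. This gives
\[
\sup_{|y|\le2}Q\le Cn\sup_{0\le y\le1}D.
\]
Suppose $w(0)=w_0$ is large. Then $w\ge w_0-1$ on $[0,2]$. At $y=2$ we obtain
\[
6Q=nD\,(\partial_yw+w^2-xw/\sqrt n+1)\ge nD\ge ne^{w_0-1}\sup_{0\le y\le1}D,
\]
a contradiction. The case of large negative $w_0$ is symmetric. So $|D'|\le C\sqrt nD$. It follows that $Q\le CnD$, and then $|D''|\le CnD$ by \eqref{ode}.

We have $D\ge|\E\det|=\sqrt{n!}\,|h_n|$. As $D$ changes by a bounded factor over distances $n^{-1/2}$, the Hermite differential equation also gives $\sqrt{n!}\,|h_{n-1}|\le CD$. The Christoffel--Darboux identity reads
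\[
\sum_{j<n}h_j^2=nh_n^2+nh_{n-1}^2-\sqrt n\,xh_nh_{n-1}.
\]
Hence $S_n\le Cn^2D^2$, that is, $\|f_u\|_2\le CN$. With $q=1+1/\log N$, interpolation gives $\|f_u\|_q\le C$. Hypercontractivity then gives $\|f_u^{(d)}\|_2\le C(\log N)^{d/2}$.

Finally, let $Z=\tr X/\sqrt{2n}$ and $Z'=(\tr X^2/2-n(n+1)/2)/n$. By invariance, $f_u^{(1)}$ is a multiple of $Z$. Likewise, $f^{(2)}_u$ is a combination of $Z^2-1$ and $Z'$, which are asymptotically orthogonal with norms of order one. At $x=\gamma u$, integration by parts gives
\[
\E f_uZ=-\sqrt{\frac2n}\,\frac{D'}D,\qquad\E f_u(Z^2-1)=\frac{2D''}{nD},\qquad\E f_uZ'=1-\frac{xD'}{nD}.
\]
All three are bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dens}]
Lemma \ref{GOE} gives $|\rho'|\le C\sqrt N\rho$ and $|\rho''|\le CN\rho$. The first bound, together with the first moment asymptotics of \cite{ABC} and the strict monotonicity of $\Theta_p$, gives (a).

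The first claim in (b) follows from $\|f_u\|_2\le CN$ and concentration of the smallest eigenvalue (compare \cite[Lemma 6]{SZ}). It allows us to replace $D$ by $|\E\det|$. So we may take $\rho_0$ proportional to $e^{-u^2/2}|h_n(\gamma u)|$. The zeros of $h_n$ lie in $[-2\sqrt n,2\sqrt n]$ and obey the semicircle law, which gives the claims on $\rho_0$.

For (c), the bound on $\rho''$ reduces the claim to showing that $\rho(u+y/\sqrt N)/\rho(u)\to e^{\Theta_p'(E)y}$ for fixed $y$. For $E<-E_\infty$ this follows from (b). For $|E|<E_\infty$, note that $e^{-x^2/4}D(x)$ is proportional to the mean eigenvalue density of $X_{n+1}$. After rescaling, this density converges to the semicircle density, locally uniformly in the bulk \cite{FFG}. Since $\Theta_p'(E)=(\gamma^2/2-1)E$ there, the claim follows.
\end{proof}

\end{document}
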